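\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Pseudoclassical Mechanics for massless particles of any spin in external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We add to the action of the massless $O(N)$ spinning particle a term that selects an arbitrary representation of the internal group. After quantization, for every $N$ and every dimension $D\geq 3$, each sector describes either one massless particle (with its mirror image) or a covariantly constant topological field. For each sector we find necessary and sufficient conditions on minimally coupled gravitational and Yang-Mills backgrounds for all its local states to survive. For $N\geq 3$ the gauge field must be flat. The metric must be conformally flat for the singlet, of constant curvature for the other propagating rectangular Young diagrams, and flat in every remaining sector except the constant scalar.
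\end{abstract}

\section{Introduction}

The description of spin $N/2$ by a wave function with $N$ Dirac indices goes back to Bargmann and Wigner \cite{BW}. Its mechanical counterpart grew out of the Grassmann models of the electron \cite{early}. Gershun and Tkach \cite{GT}, and later Howe, Penati, Pernici and Townsend \cite{HPPT1}, obtained the massless equations from a particle with $N$ local supersymmetries and a gauged $O(N)$ symmetry. For $N=2$ a Chern-Simons term can be added, and the model then describes an antisymmetric tensor of any rank on any curved space \cite{HPPT2}.

The massless Duffin-Kemmer-Petiau (DKP) theory \cite{HC} was approached in this way by Casana, Pazetti, Pimentel and Valverde \cite{CPPV}. Working with $N=2$ in flat four-dimensional space, they separated the wave function into spin 0, spin 1 and topological sectors. They left the coupling to electromagnetic, Yang-Mills and gravitational fields for future study.

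For $N>2$ most of the work has concerned the $O(N)$ singlet, which exists only in even dimensions. It is conformally invariant \cite{Siegel1}. Kuzenko and Yarevskaya coupled it to (A)dS \cite{KY}, and Bastianelli, Corradini and Latini to all conformally flat spaces \cite{BCL}. In odd dimensions, dimensional reduction gives massive particles and multiplets of massless ones, also on (A)dS \cite{BBCL1}. Gauging only $U(N/2)$ gives multiplets in any flat dimension, whose extension to AdS was left open in \cite{BBCL2}. With commuting spin variables, actions for general particles on spaces of constant curvature are derived from coadjoint orbits in \cite{BJO}.

On the side of field theory, flat equations for a field strength in any Lorentz representation were given by Stein and Weiss \cite{SW} and by Siegel \cite{Siegel2}. Curvature produces integrability conditions, found by Buchdahl in four dimensions \cite{Buchdahl} and written for tensors in any dimension by Senovilla \cite{Senovilla}. It is also known that massless fields with non-rectangular Young diagrams carry additional states in AdS \cite{BMV}. To our knowledge, the exact class of backgrounds that an arbitrary sector admits has not been determined.

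In this work we determine that class for every sector, every $N$ and every $D\geq 3$. The couplings for $N\leq 2$ and the conformally flat coupling of the singlet reappear as special cases. We find that an infinite family of non-singlet sectors also propagates on (A)dS, including a single particle of any integer spin in any odd dimension $D\geq5$. We then prove that nothing else is possible. In section \textbf{2} the action is given, with its constraints and symmetries. In section \textbf{3} it is quantized, and the propagating and topological sectors are identified. Section \textbf{4} contains the main result, the classification of the backgrounds. In section \textbf{5} we comment on its scope.

\section{Pseudoclassical Mechanics}

Let space-time be a connected Lorentzian manifold of dimension $D\geq3$, with frame metric $\eta_{ab}=(-,+,\dots,+)$ and Levi-Civita spin connection $\omega_{\mu ab}$. Our considerations are local. We put $\hbar=1$ and
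\begin{equation}
s=N/2,\qquad n=\lfloor N/2\rfloor ,\qquad r=\lfloor D/2\rfloor .
\end{equation}
The first order action is
\begin{equation}
S=\int d\tau \left[ p_{\mu }\dot{x}^{\mu }+\frac{i}{2}\psi _{i}\cdot \dot{\psi}_{i}+\vartheta (\dot K)-eH-i\chi _{i}Q_{i}-\frac{1}{2}f_{ij}G_{ij}\right] ,  \label{action}
\end{equation}
where $i,j=1,\dots ,N$ and
\begin{gather}
Q_{i}=\psi _{i}^{a}\pi _{a},\qquad \pi _{\mu }=p_{\mu }-\frac{i}{2}\omega _{\mu ab}\psi _{i}^{a}\psi _{i}^{b}, \\
G_{ij}=J_{ij}+K_{ij},\qquad J_{ij}=i\psi _{i}\cdot \psi _{j}.
\end{gather}
The fields $e,\chi _{i},f_{ij}$ are the einbein, the gravitinos and the $O(N)$ gauge field. The function $H$, defined below, equals $p^{2}/2$ in flat space. Boundary terms for the fermions can be added as in \cite{CPPV} and play no role here.

The additional variable $K$ is a real antisymmetric matrix with fixed eigenvalues $\pm i\mu _{1},\dots ,\pm i\mu _{n}$, and one more zero eigenvalue if $N$ is odd. Thus $K$ moves on a coadjoint orbit, and $\vartheta $ is a local potential for its Kirillov-Kostant form. This is the usual mechanical description of a non-abelian charge \cite{orbit}, applied here to the internal group. For $\mu =0$ and a flat metric, (\ref{action}) is the action of \cite{GT,HPPT1,CPPV} up to conventions. For $N=2$ the orbit is a point and $f_{12}K_{12}$ is the Chern-Simons term of \cite{HPPT2}.

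\subsection{Constraint Analysis}

The momenta of $e,\chi ,f$ vanish, and their conservation gives
\begin{equation}
H\approx 0,\qquad Q_{i}\approx 0,\qquad G_{ij}\approx 0 .
\end{equation}
The kinetic terms fix the Dirac brackets
\begin{gather}
\{x^{\mu },p_{\nu }\}_{DB}=\delta _{\nu }^{\mu },\qquad \{\psi _{i}^{a},\psi _{j}^{b}\}_{DB}=-i\delta _{ij}\eta ^{ab}, \\
\{K_{ij},K_{kl}\}_{DB}=\delta _{jk}K_{il}-\delta _{ik}K_{jl}-\delta _{jl}K_{ik}+\delta _{il}K_{jk}.
\end{gather}
The $G_{ij}$ generate $so(N)$, under which $Q_{i}$ is a vector. Since $Q_i$ does not contain $K$, we have as in \cite{BCL}
\begin{equation}
\{Q_{i},Q_{j}\}_{DB}=-i\delta _{ij}\pi ^{2}+\frac{i}{2}R_{abcd}\psi _{i}^{a}\psi _{j}^{b}\psi _{k}^{c}\psi _{k}^{d}.
\end{equation}
We define $H=\frac{i}{2N}\{Q_{k},Q_{k}\}_{DB}$. In flat space the constraints are first class for every $\mu $.

For constant curvature, $R_{abcd}=b(\eta _{ac}\eta _{bd}-\eta _{ad}\eta _{bc})$, the bracket becomes
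\begin{equation}
\{Q_{i},Q_{j}\}_{DB}=-2i\delta _{ij}H+ib\left( J_{ik}J_{jk}-\frac{1}{N}\delta _{ij}J_{kl}J_{kl}\right) .  \label{QQ}
\end{equation}
Now
\begin{equation}
J_{ik}J_{jk}=K_{ik}K_{jk}+\frac12 G_{ik}(J-K)_{jk}+\frac12 (J-K)_{ik}G_{jk}.
\end{equation}
If $N$ is even and $\mu =(q,\dots ,q)$, then $K_{ik}K_{jk}=q^{2}\delta _{ij}$ drops out of (\ref{QQ}), which becomes a combination of constraints. Moreover, $H$ differs by a multiple of $J_{kl}J_{kl}$ from $\frac12\pi ^{2}-\frac b4J_{kl}J_{kl}$, which commutes with $Q_{i}$ \cite{BCL}. Hence $\{Q_{i},H\}_{DB}$ is proportional to $J_{ij}Q_{j}$, and the algebra is first class for every $q$.

\subsection{Invariance}

The gauge transformations are generated by $\xi H+i\alpha _{i}Q_{i}+\frac12 a_{ij}G_{ij}$. In flat space, in matrix notation, they are
\begin{gather}
\delta x=\xi p+i\alpha \psi ,\qquad \delta p=0,\qquad \delta \psi =-\alpha p+a\psi ,\qquad \delta K=[a,K], \\
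\delta e=\dot{\xi}+2i\chi \alpha ,\qquad \delta \chi =\dot{\alpha}-f\alpha +a\chi ,\qquad \delta f=\dot{a}+[a,f].
\end{gather}
They contain local SUSY, local $O(N)$ rotations and, up to equations of motion, the $\tau $-reparametrizations. For constant curvature, even $N$ and $\mu =(q,\dots ,q)$, the action remains invariant because the algebra is first class. The variations $\delta \chi $ and $\delta f$ then acquire terms proportional to $b$, fixed by the structure functions \cite{HT}.

When $\mu \neq 0$ the classical brackets cannot decide which backgrounds must be excluded. The matrix $J$ is nilpotent while $K$ is not, and $\mu $ is of the same order as the ordering corrections. We therefore carry out the classification in the quantum theory.

\section{Quantization}

The fermions become operators with $\{\psi _{i}^{a},\psi _{j}^{b}\}=\delta _{ij}\eta ^{ab}$, acting on an irreducible complex module $\mathcal{S}$. Borel-Weil quantization of the orbit gives the dual $W_{\mu }^{\ast }$ of the $so(N)$ representation with highest weight $\mu $. To include electromagnetic and Yang-Mills fields, we let the wave function take values also in a vector bundle $E$ with connection $A$ and curvature $F$. Then $\pi _{a}=-i\nabla _{a}$, with
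\begin{gather}
\nabla _{\mu }=\partial _{\mu }+\frac12\omega _{\mu ab}M^{ab}+A_{\mu },\qquad M^{ab}=\frac12[\psi _{i}^{a},\psi _{i}^{b}], \\
\Omega _{ab}=[\nabla _{a},\nabla _{b}]=\frac12R_{abcd}M^{cd}+F_{ab}.
\end{gather}
We take $J_{ij}=\frac i2[\psi_i^a,\psi_{ja}]$ and $H=Q_{k}Q_{k}/N$, so the constraint $H$ follows from the $Q_{i}$.

Let $T$ be the complexified tangent space, with dual bases $t_{a},t^{a}$. We shall use a basis $\ell _{j},\bar{\ell}_{j}$ $(j=1,\dots ,r)$, completed by $\ell _{0}$ if $D$ is odd, whose only nonzero products are $\ell _{j}\cdot \bar{\ell}_{j}=\ell _{0}^{2}=1$. The generator $M(v,w)=v_{a}w_{b}M^{ab}$ acts on vectors by $y\mapsto (w\cdot y)v-(v\cdot y)w$. The $M(\ell _{j},\bar{\ell}_{j})$ span a Cartan subalgebra, and $\varepsilon _{j}$ denotes the weight of $\ell _{j}$.

Let $V_{\lambda }$ be the Lorentz representation with highest weight $\lambda $. For even $D$ its mirror image is obtained by $\lambda _{r}\rightarrow -\lambda _{r}$. We write $V_{[\lambda ]}$ for the sum of the two when they are different, and $V_{[\lambda ]}=V_{\lambda }$ in all other cases. The same convention defines $W_{[\mu ]}$.

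The constraint $G_{ij}$ is solved by the skew duality theorem \cite{Howe}. It states that
\begin{equation}
\mathcal{S}=\bigoplus_{r\geq h_{1}\geq \dots \geq h_{n}\geq 0}\mathcal{S}_{\lambda },\qquad \mathcal{S}_{\lambda }=V_{[\lambda ]}\otimes W_{[\mu ]},  \label{howe}
\end{equation}
where the integers $h_{I}$ are the column heights of a Young diagram and\footnote{Here is the proof by characters, for all parities of $N$ and $D$. On the two maximal tori put $X_{j}=z_{j}+z_{j}^{-1}$ and $Y_{I}=y_{I}+y_{I}^{-1}$. The character of $\mathcal{S}$ is $\prod (X_{j}+Y_{I})$, times $\prod (z_{j}^{1/2}+z_{j}^{-1/2})$ for odd $N$ and times $\prod (y_{I}^{1/2}+y_{I}^{-1/2})$ for odd $D$. Let $P_{m}(X)$ be the monic polynomial proportional to $(z^{m+\gamma }\pm z^{-m-\gamma })/(z^{\gamma }\pm z^{-\gamma })$, with $\gamma =s-n+D/2-r$ and sign $(-1)^{D}$. Apart from signs and the same extra factors, Weyl's formula gives the characters of $V_{[\lambda ]}$ and $W_{[\mu ]}$ as $\det P_{m_{k}}(X_{j})/\Delta (X)$ and $\det P_{m_{L}^{\prime }}(-Y_{I})/\Delta (Y)$, where $\Delta $ is the Vandermonde determinant. The degrees $m_{k}=\lfloor \lambda _{k}\rfloor +r-k$ and $m_{L}^{\prime }=\lfloor \mu _{L}\rfloor +n-L$ form complementary subsets of $\{0,\dots ,r+n-1\}$. The Laplace expansion of $\Delta (X,-Y)$, written as a determinant of the $P_{m}$, now gives (\ref{howe}). All signs are positive because the coefficients are multiplicities.}
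\begin{equation}
\lambda _{j}=s-n+\#\{I:h_{I}\geq j\},\qquad \mu _{I}=\frac{D}{2}-h_{n+1-I}.  \label{dict}
\end{equation}
For these values of $\mu $, the invariant part of $\mathcal{S}\otimes W_{\mu }^{\ast }$ is one copy of $V_{[\lambda ]}$. We call this model the sector $\lambda $. Its wave function is a field $\Phi $ with values in $V_{[\lambda ]}\otimes E$, subject to $Q_{i}(\Phi \otimes w)=0$ for $w\in W_{\mu }$. In odd dimensions the $\mu _{I}$ are half-integers, which is why the singlet is empty there for $N\geq2$.

The $N$ Dirac equations can be reduced to a single one. Define the operator $B$ on $T\otimes \mathcal{S}$ by
\begin{equation}
(BX)^{a}=-M^{ab}X_{b},\qquad \text{that is,}\qquad B(v\otimes u)=t_{a}\otimes M(v,t^{a})u.  \label{B}
\end{equation}
Since $\psi _{i}^{a}\psi _{i}^{b}=s\eta ^{ab}+M^{ab}$, the equations $\psi _{i}^{b}X_{b}=0$ imply $(s-B)X=0$. The converse is a statement of complex linear algebra, so we may check it in a Euclidean basis of $T$ with hermitian $\psi _{i}^{a}$. There it follows from
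\begin{equation}
\sum_{i}\left\Vert \psi _{i}^{a}X_{a}\right\Vert ^{2}=\left\langle X,(s-B)X\right\rangle .
\end{equation}
The operator $B$ contains only Lorentz generators. Thus, for any nonzero $w\in W_{[\mu ]}$, the constraints $Q_{i}(\Phi \otimes w)=0$ are equivalent to
\begin{equation}
(s-B)\nabla \Phi =0.  \label{eq}
\end{equation}
In flat space this is the equation of \cite{Siegel2}. It acts separately on $V_{\lambda }$ and on its mirror image, so it is enough to solve it for $\lambda _{r}\geq 0$.

We recall the spectrum of $B$ \cite{SW,Fegan}. The product $T\otimes V_{\lambda }$ contains once each $V_{\lambda \pm \varepsilon _{j}}$ with dominant weight. It also contains $V_{\lambda }$ itself if $D$ is odd and $\lambda _{r}>0$. The Casimir operator $C=-\frac12M^{ab}M_{ab}$ has the value $C(\lambda )=\sum_{j}\lambda _{j}(\lambda _{j}+D-2j)$, and $2B=C_{T\otimes V}-C_{T}-C_{V}$. Therefore
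\begin{equation}
B=\left\{
\begin{array}{ll}
\lambda _{j}+1-j & \text{on }V_{\lambda +\varepsilon _{j}}, \\
j+1-D-\lambda _{j} & \text{on }V_{\lambda -\varepsilon _{j}}, \\
(1-D)/2 & \text{on }V_{\lambda }.
\end{array}
\right.  \label{spec}
\end{equation}
The largest eigenvalue is $\lambda _{1}\leq s$, and it occurs only on $V_{\lambda +\varepsilon _{1}}$. There are consequently two kinds of sectors.

\subsection{Arbitrary spin}

Let $\lambda _{1}=s$. Equation (\ref{eq}) says that $\nabla \Phi $ lies in $V_{\lambda +\varepsilon _{1}}$, which is the generalized Cauchy-Riemann system of \cite{SW}. We need its solutions in flat space, where the constraint $H$ gives $\Box \Phi =0$.

For a plane wave $e^{ip\cdot x}v$ with $p\neq 0$ the momentum is null, and we take $\ell _{1}=p$. By (\ref{B}) the equation reads
\begin{equation}
M(\ell _{1},\bar{\ell}_{1})v=sv,\qquad M(\ell _{1},t)v=0\quad \text{for transverse }t .
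\end{equation}
The second condition follows from the first, because $M(\ell _{1},t)$ raises an eigenvalue that is already maximal. This eigenspace is irreducible under the transverse $so(D-2)$, since a highest vector in it is a highest vector of $V_{\lambda }$. So $V_{\lambda }$ describes exactly one massless particle, of helicity $(\lambda _{2},\dots ,\lambda _{r})$. By (\ref{dict}), every helicity representation of finite dimension is obtained for suitable $N$ and $\mu $.

The homogeneous polynomial solutions of degree $k$ form the irreducible representation
\begin{equation}
\mathcal{P}_{k}\simeq V_{\lambda +k\varepsilon _{1}}.  \label{poly}
\end{equation}
Indeed, if $u$ is the highest vector of $V_{\lambda }$, then $(\ell _{1}\cdot x)^{k}u$ is a solution and generates this representation. The coefficients of any solution form an element of $T^{\otimes k}\otimes V_{\lambda }$ that is symmetric and traceless in the $k$ vector indices. Thus $B=1$ on each pair of vector factors, and $B=s$ on each pair formed by a vector factor and $V_{\lambda }$. These values fix the total Casimir operator to be $C(\lambda +k\varepsilon _{1})$. Every other component of the tensor product has a smaller value, which proves (\ref{poly}).

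\subsection{Topological solutions}

Let $\lambda _{1}<s$, which means $h_{n}=0$, or $\mu _{1}=D/2$. Now $s-B$ is invertible, and on every background the constraints become
\begin{equation}
\nabla \Phi =0.  \label{top}
\end{equation}
There are no waves. The states are the vectors of $V_{[\lambda ]}\otimes E$ fixed by the holonomy group, for example the parallel spinors when $N=3$.

For $N=2$ and $D=4$ we recover the massless DKP fields. The sector $\mu =0$ is the Maxwell field. The sector $\mu =1$ is a closed and coclosed 1-form or 3-form, according to the sign of $K_{12}$. This is the scalar, or its dual description by an antisymmetric potential, which is counted among the topological solutions in \cite{CPPV}. The sector $\mu =2$ is a constant 0-form or 4-form. In \cite{CPPV} the sectors are separated by adjusting coefficients in the wave function, whereas here they are selected by the action.

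\section{External Fields}

By a formal solution at a point $x_0$ we mean a Taylor series at $x_0$ that satisfies (\ref{eq}) to all orders. Every smooth solution gives one. The lowest nonzero term of a formal solution is a homogeneous solution of the flat equation. Hence a background can remove local states, but it cannot add any.

We shall prove that, \emph{for every $N\geq 1$, every $D\geq 3$ and every sector $\lambda $, the following four properties of a smooth background are equivalent.}

\begin{itemize}
\item[(a)] At each point, every vector of $V_{[\lambda ]}\otimes E$ is the value of a formal solution.

\item[(b)] The algebra $\{Q_{i},Q_{j}\}=2\delta _{ij}H$ holds on all fields with values in $\mathcal{S}_{\lambda }\otimes E$.

\item[(c)] The background satisfies the conditions of the table below.

\item[(d)] At each point, every homogeneous polynomial solution of the flat equation is the lowest term of a formal solution.
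\end{itemize}

\begin{center}
\begin{tabular}{clll}
\hline
& sector & gauge field & metric \\ \hline
1 & $N=1$ & arbitrary & arbitrary \\
2 & $N=2$, or $\lambda =0$ & $F=0$ & arbitrary \\
3 & $N\geq 3$, $\lambda =(s^{r})$, $D=2r$ & $F=0$ & conformally flat \\
4 & $N\geq 3$, $\lambda =(s^{h},0^{r-h})$, $0<2h<D$ & $F=0$ & constant curvature \\
5 & all other sectors & $F=0$ & flat \\ \hline
\end{tabular}
\end{center}

Here $s^{h}$ denotes $h$ entries equal to $s$. Line 3 is the singlet. Line 4 has $\mu =(q,\dots ,q)$ with $q=D/2-h$, and for odd $N$ it occurs only when $D=2h+1$.

Property (a) asks only that the background impose no algebraic condition on the field. Property (d) says that the field has as many free Taylor coefficients, order by order, as in Minkowski space. Clearly (d) implies (a). We show next that (a) implies (b), that (b) implies (c), and that (c) implies (d).

\subsection{Integrability conditions}

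From $Q_{i}=-i\psi _{i}^{a}\nabla _{a}$ we get $\{Q_{i},Q_{j}\}=-\delta _{ij}\nabla ^{2}-\psi _{i}^{a}\psi _{j}^{b}\Omega _{ab}$, so that
\begin{equation}
\{Q_{i},Q_{j}\}=2\delta _{ij}H-Z_{ij},\qquad Z_{ij}=\left( \psi _{i}^{a}\psi _{j}^{b}-\frac{1}{N}\delta _{ij}\psi _{k}^{a}\psi _{k}^{b}\right) \Omega _{ab}.  \label{Z}
\end{equation}
The operator $Z_{ij}$ contains no derivatives. It annihilates $\Phi (x_0)\otimes w$ for every formal solution $\Phi $ and every $w\in W_{[\mu ]}$. Under (a) these vectors span $\mathcal{S}_{\lambda }\otimes E$, and (b) follows.

Assume now (b), with $N\geq 2$, since there is nothing to prove for $N=1$. The creation operators $\theta _{I}^{a}=(\psi _{2I-1}^{a}+i\psi _{2I}^{a})/\sqrt{2}$ identify $\mathcal{S}$ with a product of $n$ exterior algebras $\Lambda T$, times one spinor module if $N$ is odd. Take the form $\ell _{1}\wedge \dots \wedge \ell _{h_{I}}$ in the $I$-th factor, and the spinor of weight $(\frac12,\dots ,\frac12)$ in the spinor factor. Their product $u$ is a highest vector of weight $\lambda $, so it lies in $\mathcal{S}_{\lambda }$. We separate the shortest column, of height $h=h_{n}$:
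\begin{equation}
u=u^{\prime }\otimes \sigma ,\qquad \sigma =\ell _{1}\wedge \dots \wedge \ell _{h}.
\end{equation}
Here $u^{\prime }$ is a highest vector of weight $\nu =\lambda -\varepsilon _{1}-\dots -\varepsilon _{h}$.

Contracting both indices of $Z_{ij}$ with the null vector that defines $\theta _{n}$ gives $Z=\theta _{n}^{a}\theta _{n}^{b}\Omega _{ab}$. The part of $M^{cd}$ that acts on $\sigma $ is $\theta _{n}^{c}\bar{\theta}_{n}^{d}-\theta _{n}^{d}\bar{\theta}_{n}^{c}$, where $\bar\theta_n$ are the annihilation operators. It drops out of $Z$ because $R_{[abc]d}=0$. We are left with
\begin{equation}
Zu=(\Omega _{ab}u^{\prime })\otimes (t^{a}\wedge t^{b}\wedge \sigma ).  \label{Zu}
\end{equation}
For tensors this is a condition of the kind written in \cite{Senovilla}. We now solve it.

Consider first a topological sector. Then $\sigma =1$, and (\ref{Zu}) holds for every vector $u^{\prime }$ in a copy of $V_{\lambda }$. Hence $\Omega _{ab}=0$ on $V_{\lambda }\otimes E$. The trace over $V_{\lambda }$ gives $F=0$. If $\lambda \neq 0$, the real simple algebra $so(D-1,1)$ acts faithfully on $V_{\lambda }$, and so $R_{abcd}=0$. This agrees with lines 2 and 5.

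Consider next a propagating sector, where $h\geq 1$ is the number of entries of $\lambda $ equal to $s$. Let $\mathcal{N}$ be the space of pairs $(R,F)$, formed by a complex algebraic curvature tensor and a complex 2-form, for which all the $Z_{ij}$ vanish on $\mathcal{S}_{\lambda }$. This space is invariant under $so(D)$. For even $D$ it is also invariant under reflections, which are inner automorphisms of the Clifford algebra and preserve $\mathcal{S}_{\lambda }$.

Under these transformations the space of all pairs splits into irreducible and mutually inequivalent parts. They are the 2-forms, the Weyl tensors (absent for $D=3$), the traceless Ricci tensors and the scalar curvature. Therefore $\mathcal{N}$ is the sum of some of these parts. To exclude a whole part it is enough to exhibit one element of it with $Zu\neq 0$.

We shall use the following consequence of the representation theory of $sl(2)$. For $N\geq 3$ we have $\nu _{1}=s-1>0$ and $\nu _{j}\geq 0$, and so
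\begin{equation}
M(\bar{\ell}_{j},\bar{\ell}_{1})u^{\prime }\neq 0\quad (2\leq j\leq r),\qquad M(\ell _{0},\bar{\ell}_{1})u^{\prime }\neq 0\quad (D\text{ odd}).  \label{sl2}
\end{equation}

\emph{The 2-form, $N\geq 2$.} Here $Zu$ is proportional to $u^{\prime }\otimes (F\wedge \sigma )$. Since $h\leq r\leq D-2$, there is an $F$ for which it does not vanish. This part is always excluded.

\emph{The Weyl tensor, $N\geq 3$.} Take $R_{abcd}=\beta _{ab}\beta _{cd}$ with $\beta =\bar{\ell}_{1}\wedge \bar{\ell}_{2}$. It is traceless, and it satisfies the cyclic identity because $\beta \wedge \beta =0$. By (\ref{sl2}),
\begin{equation}
Zu\propto M(\bar{\ell}_{2},\bar{\ell}_{1})u^{\prime }\otimes (\bar{\ell}_{1}\wedge \bar{\ell}_{2}\wedge \sigma )\neq 0 .
\end{equation}
This part is always excluded too.

\emph{The traceless Ricci tensor, $N\geq 3$.} Take
\begin{equation}
R_{abcd}=\eta _{ac}P_{bd}+\eta _{bd}P_{ac}-\eta _{ad}P_{bc}-\eta _{bc}P_{ad},\qquad P=\bar{\ell}_{1}\otimes \bar{\ell}_{1}.
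\end{equation}
Then
\begin{equation}
Zu=2\,M(t_{a},\bar{\ell}_{1})u^{\prime }\otimes (t^{a}\wedge \bar{\ell}_{1}\wedge \sigma ).
\end{equation}
When $t^{a}$ runs over the basis $\ell_j,\bar\ell_j,\ell_0$, the nonzero forms in this sum are linearly independent, so the terms cannot cancel. By (\ref{sl2}), the term $t^{a}=\ell _{h+1}$ is nonzero if $h<r$, and the term $t^{a}=\ell _{0}$ is nonzero if $D$ is odd. This part is excluded unless $D=2r$ and $\lambda =(s^{r})$.

\emph{The scalar curvature, $N\geq 3$.} Take $\Omega _{ab}=M_{ab}$. If $h<r$, the coefficient of the form $\bar{\ell}_{h+1}\wedge \ell _{h+1}\wedge \sigma $ in (\ref{Zu}) is
\begin{equation}
2M(\ell _{h+1},\bar{\ell}_{h+1})u^{\prime }=2\lambda _{h+1}u^{\prime }.
\end{equation}
This part is excluded unless $h=r$ or $\lambda _{h+1}=0$, that is, unless $\lambda =(s^{h},0^{r-h})$.

We apply these results to the background. Each matrix element of (b) in the indices $\alpha ,\beta $ of $E$ says that $(\delta _{\beta }^{\alpha }R,F^{\alpha }{}_{\beta })\in \mathcal{N}$. Hence $F=0$ and $R\in \mathcal{N}$ at every point. For $N\geq 3$ the Weyl tensor vanishes, which gives line 3. In all other propagating sectors with $N\geq3$ the traceless Ricci tensor vanishes as well, and the curvature is constant by Schur's lemma. If $\lambda $ is not of the form $(s^{h},0^{r-h})$, this constant is zero. Thus (b) implies (c).

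\subsection{Existence of solutions}

The vanishing of (\ref{Z}) is only the first integrability condition. To prove (d) we must show that there are no others, and we do so by constructing the solutions. For $N\geq 2$ we have $F=0$, and we choose the gauge $A=0$. Line 5 is then immediate, and so is the case $\lambda =0$, by (\ref{top}).

\emph{Lines 1 and 2.} These cases are classical, and we include the short argument. Start from a homogeneous flat solution of degree $k$, in normal coordinates at $x_{0}$. It satisfies the curved equation up to an error whose lowest term $\rho $ has some degree $m\geq k$. It is enough to cancel $\rho $ by a correction of degree $m+1$ and to iterate.

For $N=1$ such a correction exists because the flat Dirac operator squares to a multiple of $\Box $, which is surjective on polynomials. For $N=2$ the equations are $d\Phi =\delta \Phi =0$ for an $h$-form with $h\geq 1$. The initial polynomial form is closed, and $\rho $ is the lowest term of $\delta \Phi $. From $\delta ^{2}=0$ we get $\delta _{0}\rho =0$, where $\delta _{0}$ is the flat codifferential. The Poincar\'{e} lemma and the surjectivity of $\Box $ give $\rho =\delta _{0}(d\delta _{0}+\delta _{0}d)\zeta $, with $\zeta $ of degree $m+3$. The correction $-d\delta _{0}\zeta $ is closed and cancels $\rho $.

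For lines 3 and 4 we write the metric locally as $g=e^{2\varphi }\eta $. In the frame $e^{-\varphi }\partial _{a}$ we have $\nabla \Phi =e^{-\varphi }[\partial \Phi -B(\partial\varphi \otimes \Phi )]$. For any number $w$ it follows that
\begin{equation}
\nabla (e^{w\varphi }\Phi _{0})=e^{(w-1)\varphi }\left[ \partial \Phi _{0}+(w-B)(\partial\varphi \otimes \Phi _{0})\right] .  \label{weyl}
\end{equation}

\emph{Line 3.} By (\ref{spec}), $B$ has only the two eigenvalues $s$ and $w=1-r-s$, so $(s-B)(w-B)=0$. Then $e^{w\varphi }\Phi _{0}$ is a solution whenever $\Phi _{0}$ is a flat solution. This is the known conformal invariance of the singlet \cite{Siegel1,BCL}, and it gives (d).

\emph{Line 4.} A space of constant curvature $b\neq 0$ has locally $e^{-\varphi }=c\cdot x$, where $c$ is a constant vector with $c^{2}=-b$. Since $2h\leq D-1$, we can choose $\ell _{j}$ and $\bar{\ell}_{j}$ orthogonal to $c$ for all $j\leq h$. Let $u$ be the highest vector of $V_{\lambda }$.

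The product $T\otimes V_{\lambda }$ contains $V_{\lambda +\varepsilon _{1}}$ and $V_{\lambda -\varepsilon _{h}}$. Its remaining components are
\begin{equation}
V_{\lambda +\varepsilon _{h+1}}\ \ (D>2h+2),\qquad V_{\lambda \pm \varepsilon _{h+1}}\ \ (D=2h+2),\qquad V_{\lambda }\ \ (D=2h+1),
\end{equation}
and on each of them (\ref{spec}) gives $B=-h$. The generator $\sum_{j\leq h}M(\ell _{j},\bar{\ell}_{j})$ has the eigenvalue $hs$ on $c\otimes u$, while its eigenvalues on $V_{\lambda -\varepsilon _{h}}$ are at most $hs-1$. So $c\otimes u$ has no component in $V_{\lambda -\varepsilon _{h}}$, and
\begin{equation}
(s-B)(h+B)(c\otimes u)=0.
\end{equation}
The vector $\partial\varphi $ is proportional to $c$. Equation (\ref{weyl}) with $w=-h$ then shows that
\begin{equation}
\Phi _{k}=(c\cdot x)^{h}\left[ \ell _{1}\cdot (x-x_{0})\right] ^{k}u,\qquad k=0,1,2,\dots  \label{sol}
\end{equation}
are exact solutions. The solution $\Phi _{k}$ vanishes at $x_{0}$ precisely to order $k$.

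Now take all solutions that vanish at $x_{0}$ to order at least $k$. Their terms of degree $k$ form a subspace of $\mathcal{P}_{k}$, which is nonzero by (\ref{sol}). This subspace is Lorentz invariant, because the local isometries that fix $x_{0}$ act on solutions and induce the whole Lorentz algebra at that point. By (\ref{poly}) it is all of $\mathcal{P}_{k}$. This gives (d) and completes the proof of the equivalence.

\subsection{Particles in (A)dS}

For constant curvature and $F=0$ we have $Q_{k}Q_{k}=-s\nabla ^{2}+bC$. The fields of line 4 therefore obey
\begin{equation}
\nabla ^{2}\Phi =b\,h\,(s+D-h-1)\,\Phi .
\end{equation}
By (d), they have the local degrees of freedom of one massless particle of helicity $(s^{h-1})$. For integer $s$ and $h=2$, equation (\ref{eq}) is the known equation for the linearized Weyl tensor of a symmetric gauge field \cite{LV}. Thus the action (\ref{action}) with
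\begin{equation}
N=2s,\qquad \mu =\left( D/2-2,\dots ,D/2-2\right)
\end{equation}
describes spin $s$ on (A)dS in every dimension $D\geq 4$, even or odd, without accompanying lower spins.

The classification also applies when only a subgroup of $O(N)$ is gauged. The algebraic constraints then leave a Lorentz invariant subspace of $\mathcal{S}$, and (\ref{eq}) acts on each of its irreducible parts separately. Consider the $U(s)$ model of \cite{BBCL2} with spins $s,s-2,\dots $ in $D\geq 4$. Its wave function is a $GL(D)$ tensor of shape $(s,s)$. For $s=2$ its parts are $(2,2)$, $(2)$ and the scalar, and all three are allowed on (A)dS. For $s\geq 3$ its first trace contains $(s,s-2)$, which belongs to line 5. Hence, with minimal coupling, this model keeps all its states on (A)dS if and only if $s\leq 2$.

In most sectors the exclusion of (A)dS cannot be avoided by adding to (\ref{eq}) a term without derivatives that respects the isometries. Such a term is a Lorentz invariant map from $V_{[\lambda ]}$ to $T\otimes V_{[\lambda ]}$. By the decomposition given before (\ref{spec}), it vanishes unless $D$ is odd and $\lambda _{r}>0$, or $D$ is even and $\lambda _{r}=1/2$.

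\section{Conclusions}

The spin 0, spin 1 and topological sectors of the massless DKP theory are the first members of a family that exists for every $N$ and $D$. Each member is selected by the action (\ref{action}), and the family contains every massless particle of finite spin. For each member we found the exact class of gravitational and Yang-Mills backgrounds on which it keeps its states. On these backgrounds the quantum SUSY algebra closes and no state is lost at any order. On every other background the field is already restricted algebraically at some point.

The result concerns minimal coupling without torsion and Dirac quantization, in which the wave function is a field strength. It does not exclude general non-minimal couplings. Nor does it conflict with BRST formulations in terms of potentials, which admit Yang-Mills backgrounds for $N=2$ \cite{DHS} and Einstein backgrounds for $N=4$ \cite{BMS}. The corresponding classification for the BRST quantization of (\ref{action}), and a superspace form of the orbit term, are not treated here.

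\end{document}
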